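\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}{Remark}
\newtheorem{Exam}{Example}

\begin{document}

\title[Finite-time stability of networks of strings]{Necessary and sufficient conditions for the finite-time stability of a network of strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave equation on a network of strings with one feedback term $\alpha u_t$ at each node. Alabau-Boussouira, Perrollaz and Rosier showed that, on a tree, all solutions become constant in finite time if $\alpha=k-2$ at each node of degree $k$. We give an explicit necessary and sufficient condition, valid for any graph and any speeds, and we compute the exact extinction time. We then prove that a finite-time stable network has at most $2\rho+1$ nodes with $\alpha\ne k-2$, where $\rho$ is the number of independent relations with coefficients $0,\pm1$ between the travel times. This yields the complete list of stabilizing coefficients for all travel times outside a set of codimension two. With a Dirichlet or Neumann root, the condition $\alpha=k-2$ is thus necessary for generic speeds, and we determine the trees on which it is necessary for all speeds. With a Dirichlet root, there are only finitely many stabilizing choices, whatever the speeds.
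\end{abstract}

\maketitle

\section{Introduction}

A stable system is {\em finite-time stable} when its trajectories reach an equilibrium, instead of merely approaching it \cite{BB,haimo}. For the wave equation, the boundary conditions alone can produce this behavior \cite{majda}. The simplest instance is a string with transparent ends, from which every wave escapes without reflection (see \cite{CZ,komornik}). Finite-time stabilizers are now available for large classes of one-dimensional hyperbolic systems; see e.g. \cite{CHOS,CN,PR}.

For networks of strings, finite-time stability was obtained on stars by Gugat and Sigalotti \cite{GS}, and on all trees by Alabau-Boussouira, Perrollaz and Rosier \cite{APR}; see also \cite{ZX} on the superstability of a wave network. Let us recall the model of \cite{APR}. There the $i$-th string ($1\le i\le N$) has length one and speed $c_i$. We rescale it so that its speed is one and its length is the travel time $\ell_i=c_i^{-1}$. The displacement $u$ solves $u_{tt}=u_{xx}$ on each edge and is continuous at the nodes. At a node $n$ of degree $k_n$ it satisfies
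\begin{equation}\label{Int1}
\sum_i u_{i,x}(n,t)=-\alpha_n u_t(n,t),
\end{equation}
where the sum is over the edges at $n$, each parametrized from $n$. At an external node ($k_n=1$), the values $\alpha_n=-1$ and $\alpha_n=0$ give the transparent and the Neumann conditions. An external node may also be {\em clamped} ($u(n,t)=0$), which we write $\alpha_n=\infty$. Well-posedness requires $\alpha_n\neq k_n$ (\cite{APR}; see also \cite{KR}), and we assume this throughout. We call $n$ {\em reflecting} if $\alpha_n\ne k_n-2$.

We say that the network is {\em finite-time stable} if there is a time $T$ after which every solution is constant in $x$ and $t$. The least such $T$ is the {\em extinction time} $T_e$. The main result of \cite{APR} is that a tree is finite-time stable if it has no reflecting node, or if its only reflecting node is an external node (the root) with the Dirichlet or Neumann condition. The converse was examined there for stars and for trees with two internal nodes. For general trees, three conjectures were made: that the condition $\alpha_n=k_n-2$ is necessary, that the upper bounds found for $T_e$ are optimal, and that two adjacent nodes without control rule out finite-time stability.

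The closest later work is that of Kmit and Lyul'ko \cite{KL}, on first order hyperbolic systems with reflection boundary conditions. They proved that such a system is finite-time stable if and only if its spectrum is empty, that is, its characteristic determinant is identically one. They also proved that this property survives all changes of the speeds and of the zero order terms if and only if the graph of the reflection matrix is acyclic. In the acyclic case they bounded $T_e$, with equality when the nilpotency index is at most three. These results do not tell which coefficients $\alpha_n$ make the determinant trivial on a network with given speeds.

The present paper addresses that question and settles the three conjectures. For a set $F$ of edges, let $\ell(F)=\sum_{i\in F}\ell_i$ and let $k_n(F)$ be the number of edges of $F$ at $n$. Let $d$ denote the distance in the network and $D$ its diameter. Set
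\begin{equation}\label{Int2}
r_n=\frac{2}{k_n-\alpha_n}-1,\qquad
\rho=\dim\operatorname{span}\Big\{w\in\{-1,0,1\}^N;\ \sum_i w_i\ell_i=0\Big\}.
\end{equation}
Thus $n$ is reflecting if and only if $r_n\ne0$. We have $\rho=0$ when $(\ell_i)$ avoids finitely many hyperplanes, and $\rho\le1$ when it avoids finitely many subspaces of codimension two. Three distinct nodes $n',n,n''$ of a tree form a {\em balanced triple} if $n$ is the midpoint of the path from $n'$ to $n''$, $\alpha_n=k_n-4$, and $r_{n'}=-r_{n''}\neq0$.

\begin{thm}\label{thm-intro}
Consider any connected network of strings, with arbitrary lengths.
\begin{enumerate}
\item[(i)] The network is finite-time stable if and only if it is a tree and
\[
\sum_{F:\ \ell(F)=L}(-1)^{|F|}\prod_{n}\Big(1-\frac{2k_n(F)}{k_n-\alpha_n}\Big)=0\qquad\forall L>0 .
\]
\item[(ii)] A tree with no reflecting node has $T_e=D$. A tree with exactly one reflecting node $n_0$, internal or external, has $T_e=2\max_n d(n_0,n)$. No choice of the coefficients gives $T_e<D$.
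\item[(iii)] A finite-time stable tree has at most $2\rho+1$ reflecting nodes. If $\rho=0$, a tree is finite-time stable if and only if it has at most one reflecting node. If $\rho=1$, it is finite-time stable if and only if it has at most one reflecting node or its reflecting nodes form a balanced triple.
\item[(iv)] Fix a tree with $\mu$ internal nodes, its lengths, and the conditions at its external nodes, one of which is clamped. Then at most $\mu!$ choices of the internal coefficients yield finite-time stability.
\end{enumerate}
\end{thm}

Part (ii) proves the conjecture on the extinction time. Part (iii) proves the conjecture on necessity for generic speeds and a Dirichlet or Neumann root; with a transparent root, exactly one coefficient may be left free. For special speeds, necessity fails on every tree with at least two internal nodes (Dirichlet root) or three internal nodes (Neumann or transparent root); see Proposition \ref{prop-small}. The conjecture on adjacent nodes is false (Example \ref{ex-free}). Parts (i) and (ii), and the case $\rho=0$ of (iii), are obtained in a more general form, for strings with arbitrary impedances.

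For $\rho\ge2$ the equations in (i) decide each case, but we do not list all their solutions. Examples \ref{ex-CC} and \ref{ex-rank} show that many new ones appear.

Several tools come from earlier work. The equivalence of finite-time stability with the triviality of the determinant is the criterion of \cite{KL}; we include a short proof for networks because it also gives $T_e$. The matrix formalism and the expansion of the determinant along closed walks are standard for quantum graphs \cite{BHJ,KS}. Cycles are known to obstruct exponential stabilization from the external nodes \cite{CMS}. The disappearance of eigenvalues for a single string with viscous ends and one internal damper, which is the configuration behind balanced triples, is studied in \cite{JK}. The count in (iv) adapts an argument of Friedland \cite{friedland} for inverse eigenvalue problems.

In Section 2 we reduce the system to a difference equation and compute its determinant. Section 3 contains the stability criterion and the extinction times. Section 4 is devoted to the converse results and to the examples.

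\section{Well-posedness}

Let $\cG$ be a finite connected graph, without loops or multiple edges, with set of nodes $\cN$ and set of edges $\cI=\{1,\dots,N\}$. The edge $i$ has a length $\ell_i>0$ and an impedance $Z_i>0$. The model of the Introduction corresponds to $Z_i=1$ for all $i$. For $F\subset\cI$, let $Z_n(F)$ be the sum of the $Z_i$ over the edges of $F$ at $n$.

An {\em arc} $a$ is an oriented edge. It has an origin $o(a)$, an end $e(a)$, a reverse $\bar a$, a length $\ell_a$ and an impedance $Z_a$. Let $u_a(x,t)$ be the displacement at the point of $a$ at distance $x$ from $o(a)$, so that $u_{\bar a}(x,t)=u_a(\ell_a-x,t)$. The system reads
\begin{align}
u_{a,tt}-u_{a,xx}&=0, && t>0,\ 0<x<\ell_a,\label{A1}\\
u_a(0,t)&=u(n,t), && t>0,\ o(a)=n,\label{A2}\\
\sum_{o(a)=n}Z_au_{a,x}(0,t)&=-\alpha_nu_t(n,t), && t>0,\ n\in\cN,\label{A3}
\end{align}
with real coefficients $\alpha_n\ne Z_n(\cI)$. At a clamped node, which is always external, \eqref{A3} is replaced by $u(n,t)=0$. We set
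\[
\tau_n=\frac{2}{Z_n(\cI)-\alpha_n}\qquad(\tau_n=0\text{ if $n$ is clamped}).
\]
Since $\tau_n$ determines $\alpha_n$, we often take the $\tau_n$ as the parameters. Introduce the matrix $B$, indexed by the arcs, with entries
\[
B_{ab}=\begin{cases}\tau_nZ_b-\delta_{b\bar a}&\text{if } e(b)=o(a)=n,\\ 0&\text{if } e(b)\ne o(a).\end{cases}
\]

Let $\cH$ be the space of pairs $(u,v)\in\prod_i[H^1(0,\ell_i)\times L^2(0,\ell_i)]$ such that $u$ is continuous at the nodes and vanishes at the clamped ones. If $(u,u_t)\in C(\R^+;\cH)$ solves \eqref{A1}, its Riemann invariants have the form
\begin{equation}\label{Ri}
u_{a,t}-u_{a,x}=y_a(t+\ell_a-x),\qquad u_{a,t}+u_{a,x}=y_{\bar a}(t+x),
\end{equation}
with $y_a\in L^2_{loc}([0,\infty))$. This gives a meaning to \eqref{A3} for a.e.\ $t$. The initial data determine the restriction $f_a$ of $y_a$ to $(0,\ell_a)$.

\begin{prop}\label{prop-WP}
System \eqref{A1}--\eqref{A3} defines a strongly continuous semigroup on $\cH$, and the functions $y_a$ are determined by the $f_a$ and by
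\begin{equation}\label{diff}
y_a(t+\ell_a)=\sum_bB_{ab}\,y_b(t),\qquad t>0.
\end{equation}
If $\cG$ is a tree with at most one clamped node, every $(f_a)\in\prod_aL^2(0,\ell_a)$ comes from some initial data in $\cH$.
\end{prop}

\begin{proof}
If $o(a)=n$, then $u_{a,x}(0,t)=y_{\bar a}(t)-u_t(n,t)$ by \eqref{Ri}. Hence \eqref{A3} and the time derivative of \eqref{A2} are together equivalent to
\[
y_a(t+\ell_a)+y_{\bar a}(t)=2u_t(n,t)=\tau_n\sum_{e(b)=n}Z_by_b(t)\qquad\text{for } o(a)=n .
\]
This also covers the clamped nodes, and it is \eqref{diff}. Equation \eqref{diff} is solved uniquely by time steps of length $\min_i\ell_i$, and $f\mapsto y$ is continuous into $L^2(0,T)$ for every $T$. We recover $u$ by integrating $u_t$ in time. Then \eqref{A2} and the Dirichlet conditions hold for all $t$, since they hold at $t=0$. Strong continuity follows from the continuity of translations in $L^2$. On a tree, $u_t(\cdot,0)$ and $u_x(\cdot,0)$ can be prescribed freely, by integrating $u_x(\cdot,0)$ from the clamped node, or from any node if none is clamped.
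\end{proof}

The {\em characteristic function} of the network is
\[
\Delta(\lambda)=\det\big(I-E(\lambda)B\big),\qquad E(\lambda)=\operatorname{diag}(e^{-\lambda\ell_a}).
\]
We write $z_i=e^{-2\lambda\ell_i}$ and $z^F=\prod_{i\in F}z_i$.

\begin{prop}\label{prop-det}
If $\cG$ is a tree, then
\begin{equation}\label{det}
\Delta(\lambda)=\sum_{F\subset\cI}C(F)z^F,\qquad C(F):=(-1)^{|F|}\prod_{n\in\cN}\big(1-\tau_nZ_n(F)\big).
\end{equation}
\end{prop}

\begin{proof}
We have $\Delta=\sum_A(-1)^{|A|}\det B_A\prod_{a\in A}e^{-\lambda\ell_a}$, where $A$ ranges over the sets of arcs and $B_A$ is the corresponding principal submatrix. If $\det B_A\ne0$, some permutation $\pi$ of $A$ satisfies $o(\pi(b))=e(b)$ for all $b\in A$, so $A$ is a union of closed walks. In a tree, a closed walk that uses an arc also uses its reverse. Thus $A$ consists of the $2|F|$ arcs of a set $F$ of edges.

Exchange the columns $b$ and $\bar b$ for each edge of $F$. This multiplies $\det B_A$ by $(-1)^{|F|}$ and makes the matrix block diagonal. The block of the node $n$ is $(\tau_nZ_b-\delta_{ab})$, indexed by the arcs of $A$ with origin $n$, and its determinant is $(-1)^{k_n(F)}(1-\tau_nZ_n(F))$. Since $\sum_nk_n(F)$ is even, \eqref{det} follows.
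\end{proof}

\section{Finite-time extinction}

A {\em ray} from $b$ to $a$ is a sequence of arcs $b=a_0,a_1,\dots,a_j=a$ ($j\ge0$) whose {\em amplitude} $B_{a_ja_{j-1}}\cdots B_{a_1a_0}$ is not zero. Its length is $\ell_{a_0}+\dots+\ell_{a_j}$. Every path is a ray, because $\tau_n\neq0$ at the internal nodes. Let $g_{ab}(L)$ be the sum of the amplitudes of the rays of length $L$ from $b$ to $a$.

\begin{thm}\label{thm-crit}
The following properties are equivalent.
\begin{enumerate}
\item[(a)] Each solution is constant after some time, which may depend on the solution.
\item[(b)] The network is finite-time stable.
\item[(c)] $\Delta\equiv1$.
\item[(d)] $\cG$ is a tree, and $\sum_{\ell(F)=L}C(F)=0$ for all $L>0$.
\end{enumerate}
If they hold, then at most one node is clamped, and
\begin{equation}\label{Te}
D\le T_e=\max\{L;\ g_{ab}(L)\ne0\text{ for some }a,b\}\le2\ell(\cI).
\end{equation}
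\end{thm}

\begin{proof}
Clearly (b) implies (a).

(a)$\Rightarrow$(c). Suppose that $\Delta(\lambda)=0$ with $\lambda\neq0$, and pick $Y\ne0$ with $Y=E(\lambda)BY$. Then $y(t)=e^{\lambda t}Y$ solves \eqref{diff}, and
\[
u_a(x,t)=\frac1{2\lambda}\big(y_a(t+\ell_a-x)+y_{\bar a}(t+x)\big)
\]
is a complex solution of \eqref{A1}--\eqref{A3}. (Condition \eqref{A2} and the Dirichlet conditions hold because $u=u_t/\lambda$.) Its real part or its imaginary part contradicts (a). So the entire function $\Delta$, which is of exponential type, has no zero in $\C\setminus\{0\}$. By Hadamard's theorem, $\Delta(\lambda)=c\lambda^je^{\beta\lambda}$. As $\Delta(\lambda)\to1$ when $\lambda\to+\infty$, we get $\Delta\equiv1$.

(c)$\Leftrightarrow$(d). Suppose that $\cG$ contains a cycle, or a path joining two clamped nodes. Orient it, set $Y_a=-Y_{\bar a}=Z_a^{-1}$ for its arcs $a$, and set $Y=0$ on the other edges. Then $\tau_n\sum_{e(b)=n}Z_bY_b=0$ at every node, so $(BY)_a=-Y_{\bar a}=Y_a$ and $\Delta(0)=0$. Hence (c) forces $\cG$ to be a tree with at most one clamped node. On a tree, (c) and (d) are equivalent by \eqref{det} and the linear independence of the exponentials.

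(c)$\Rightarrow$(b). Extend each $f_b$ by zero. Iterating \eqref{diff} gives the locally finite sum
\begin{equation}\label{rays}
y_a(t)=\sum_b\sum_Lg_{ab}(L)f_b(t-L+\ell_b).
\end{equation}
For large $\lambda>0$, the Neumann series gives
\[
\sum_Lg_{ab}(L)e^{-\lambda L}=\big[(I-E(\lambda)B)^{-1}\big]_{ab}\,e^{-\lambda\ell_b}.
\]
Since $\Delta\equiv1$, the entry on the right is a cofactor of $I-E(\lambda)B$ in which the row $b$ is deleted. The right-hand side is therefore a finite combination of exponentials $e^{-\lambda L}$ with $L\le2\ell(\cI)$. By uniqueness of the coefficients of a Dirichlet series, the maximum $L^*$ in \eqref{Te} exists and is at most $2\ell(\cI)$.

By \eqref{Ri}, a solution is constant for $t\ge T$ if and only if $y=0$ a.e.\ on $(T,\infty)$. So \eqref{rays} gives (b), with $T_e\le L^*$. Next, choose $a,b$ with $g_{ab}(L^*)\neq0$. By Proposition \ref{prop-WP}, we may take $f_b={\bf 1}_{(\ell_b-\varepsilon,\ell_b)}$ and all other components of $f$ equal to zero. For small $\varepsilon$ we get $y_a=g_{ab}(L^*)$ on $(L^*-\varepsilon,L^*)$, and so $T_e=L^*$. Finally, let $b$ and $a$ be the first and last arcs of a path of length $D$. This path is the only ray of length $D$ from $b$ to $a$. Hence $g_{ab}(D)\ne0$ and $L^*\ge D$.
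\end{proof}

From now on, the graph is a tree $\cT$. The {\em reflection coefficient} of an arc $a$ is
\[
r_a=B_{a\bar a}=\tau_{o(a)}Z_a-1,
\]
and $h_a$ denotes the length of the longest path with first arc $a$. Consider the condition
\begin{equation}\label{cond}
\text{there is a node $n_0$ such that $r_a=0$ for every arc $a$ pointing towards $n_0$.}
\end{equation}
It means that $\alpha_n=Z_n(\cI)-2Z_{i(n)}$ for all $n\ne n_0$, where $i(n)$ is the first edge of the path from $n$ to $n_0$. When all $Z_i=1$, we have $r_a=r_{o(a)}$, and \eqref{cond} says that at most one node is reflecting.

\begin{thm}\label{thm-time}
If \eqref{cond} holds, then the tree is finite-time stable, and $T_e$ is the largest of $D$ and of the numbers $2h_a$ with $r_a\neq0$.
\end{thm}

\begin{proof}
A ray can turn back, from $\bar a$ to $a$, only if $r_a\ne0$. By \eqref{cond}, it cannot turn back after an arc pointing away from $n_0$, and all the other continuations of such an arc also point away from $n_0$. So a ray turns back at most once, and if it does, it moves towards $n_0$ until then. A ray that never turns back is a path, of length at most $D$. A ray that turns from $\bar a$ to $a$ consists of two paths, each of length at most $h_a$. By \eqref{rays}, the tree is finite-time stable and $T_e$ is at most the stated value.

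We know that $T_e\ge D$. Let $r_a\ne0$, and let $b$ be the last arc of a longest path with first arc $a$. Following this path backwards and then forwards gives a ray of length $2h_a$ from $\bar b$ to $b$. Any ray from $\bar b$ to $b$ moves from $e(b)$ towards $n_0$, turns back and retraces its steps, so it is determined by its length. Thus $g_{b\bar b}(2h_a)\ne0$, and $T_e\ge2h_a$ by \eqref{Te}.
\end{proof}

Parts (i) and (ii) of Theorem \ref{thm-intro} follow from Theorems \ref{thm-crit} and \ref{thm-time}, since $D\le2\max_nd(n_0,n)$.

\section{Sharpness of the condition \eqref{cond}}

\subsection{Trees without equal distances}

\begin{thm}\label{thm-gen}
Assume that different pairs of distinct nodes are at different distances, or that all the nonzero $r_a$ have the same sign. Then the tree is finite-time stable if and only if \eqref{cond} holds.
\end{thm}

\begin{proof}
By Theorem \ref{thm-time}, only the necessity has to be proved. Call a path {\em trapping} if $r_ar_{a'}\ne0$, where $a$ and $a'$ are the two arcs that start at its ends and run along it.

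Let $F\ne\emptyset$ satisfy $C(F)\ne0$. A node with $k_n(F)=1$ contributes the factor $-r_a$ to $C(F)$, where $a$ is the arc of $F$ starting at $n$. Hence the path between two such nodes in one component of $F$ is trapping.

Suppose that trapping paths exist, and let $L$ be their least length. By the above, every $F$ with $\ell(F)=L$ and $C(F)\neq0$ is a trapping path. At an interior node of a trapping path $F$ of length $L$, both arcs leaving along $F$ have zero reflection coefficient, by the minimality of $L$. This node contributes the factor $1-1-1=-1$. Therefore $C(F)=-r_ar_{a'}$. Under either assumption we get $\sum_{\ell(F)=L}C(F)\ne0$. So, by Theorem \ref{thm-crit}, a finite-time stable tree has no trapping path.

Now choose $n_0$ so as to minimize the number of arcs with $r_a\ne0$ that point towards $n_0$. Suppose that there is such an arc $a$, and replace $n_0$ by $o(a)$. The arc $a$ is no longer counted. The only arcs that could be newly counted are those of the path from $n_0$ to $o(a)$, and they have zero reflection coefficient because there is no trapping path. This contradicts the choice of $n_0$, and \eqref{cond} follows.
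\end{proof}

\begin{Rk}
Let all $Z_i=1$. The derivative of the energy is $\sum_n\alpha_nu_t(n,t)^2$, so a node is passive when $\alpha_n\le0$. Suppose that the external nodes are transparent and the internal nodes are passive. Then all $r_n\le0$, and $r_n<0$ when $k_n\ge3$. By Theorem \ref{thm-gen}, for any lengths, finite-time stability is then impossible if two nodes have degree at least three.
\end{Rk}

\subsection{Trees with arbitrary lengths}

In the rest of the paper, $Z_i=1$ for all $i$. Thus $\tau_n=1+r_n$ and $Z_n(F)=k_n(F)$. At a node that is not clamped we set
\[
p_n=\tau_n^{-1}=\frac{k_n-\alpha_n}2,
\]
so that $n$ is reflecting if and only if $p_n\ne1$. A subtree is always equipped with the same numbers $\tau_n$ as the whole tree. A subtree reduced to one node has $\Delta=1$ and $\rho=0$.

\begin{thm}\label{thm-rho}
A finite-time stable tree has at most $2\rho+1$ reflecting nodes.
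\end{thm}

The proof cuts the tree into finite-time stable pieces. The difficulty is to exclude a piece that contains reflecting nodes and yet returns no wave to the rest of the tree. This is done in Lemma \ref{lem-inv}, which rests on the next two lemmas.

\begin{lem}\label{lem-low}
Let $\cT$ have $\kappa\in\{0,1\}$ clamped nodes, and let $U$ be the set of the other nodes. Then
\[
P(\lambda,p):=\Delta(\lambda)\prod_{n\in U}p_n=\sum_{S\subset U}P_S(\lambda)\prod_{n\in S}p_n,
\]
where the $P_S$ are entire functions independent of $p$. If $|S|+\kappa\ge1$, there is $\gamma_S>0$ such that
\begin{equation}\label{low}
P_S(\lambda)=\gamma_S\lambda^{|S|+\kappa-1}+O(\lambda^{|S|+\kappa})\qquad\text{as }\lambda\to0.
\end{equation}
Moreover, $P(0,p)=1$ if $\kappa=1$, and $P(0,p)=1+\sum_n(p_n-1)$ if $\kappa=0$.
\end{lem}

\begin{proof}
By \eqref{det}, $P=\sum_F(-1)^{|F|}z^F\prod_{n\in U}(p_n-k_n(F))$. Put $W=U\setminus S$. The product $\prod_{n\in W}k_n(F)$ counts the maps $\varphi:W\to F$ such that $\varphi(n)$ is an edge at $n$ for each $n$. Fixing such a map $\varphi:W\to\cI$ and summing first over $F\supset\varphi(W)$, we find
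\[
P_S(\lambda)=\sum_{\varphi}(-1)^{|W|+|\varphi(W)|}\,z^{\varphi(W)}\prod_{i\notin\varphi(W)}(1-z_i).
\]
Since $1-z_i=2\ell_i\lambda+O(\lambda^2)$, the term of $\varphi$ vanishes at $0$ to the order
\[
N-|\varphi(W)|\ge N-|W|=|S|+\kappa-1 .
\]
Equality holds exactly when $\varphi$ is injective, and the leading coefficient is then positive. If $|S|+\kappa\ge1$, some node $n_0$ lies outside $W$, and sending each $n\in W$ to its edge towards $n_0$ is injective. This proves \eqref{low}.

If $|S|+\kappa=1$, an injective $\varphi$ is a bijection onto $\cI$. The edges at $n_0$ must then be the images of their other ends, and so on outwards. Hence $\varphi$ is unique and $\gamma_S=1$. This gives $P(0,p)=1$ for $\kappa=1$, and $P(0,p)=P_\emptyset(0)+\sum_np_n$ for $\kappa=0$. In the latter case the constant is found by taking all $p_n=1$, for which $\Delta\equiv1$.
\end{proof}

\begin{lem}\label{lem-pos}
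If a finite-time stable tree has a clamped node, then $p_n>0$ at all the other nodes.
\end{lem}

\begin{proof}
For $\lambda>0$ consider, on the vectors $v\in\R^{\cN}$ vanishing at the clamped node, the quadratic form
\[
Q_\lambda(v)=\sum_{i=\{n,n'\}\in\cI}\frac{(v_n^2+v_{n'}^2)\cosh\lambda\ell_i-2v_nv_{n'}}{\sinh\lambda\ell_i}-\sum_{n\in U}\alpha_nv_n^2 .
\]
Let $\phi$ solve $\phi''=\lambda^2\phi$ on each edge, with the values $v_n$ at the nodes. Its derivative at $n$ along the edge $i=\{n,n'\}$ is $\lambda(v_{n'}-v_n\cosh\lambda\ell_i)/\sinh\lambda\ell_i$. So $e^{\lambda t}\phi$ solves \eqref{A1}--\eqref{A3} whenever $v$ is in the kernel of $Q_\lambda$. By finite-time stability, $Q_\lambda$ is nondegenerate for all $\lambda>0$.

Each numerator is at least $(v_n-v_{n'})^2$, and $v$ vanishes at one node. Hence $Q_\lambda$ is positive definite for small $\lambda$, and by continuity for all $\lambda>0$. As $\lambda\to+\infty$, $Q_\lambda(v)\to2\sum_{n\in U}p_nv_n^2$. Thus $p_n\ge0$, and $p_n\ne0$ because $\alpha_n\ne k_n$.
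\end{proof}

\begin{lem}\label{lem-inv}
Let $n_0$ be an external node of a tree, and fix $\tau_n$ for $n\neq n_0$. If $\Delta\equiv1$ both for $\tau_{n_0}=0$ and for $\tau_{n_0}=1$, then no node $n\ne n_0$ is reflecting.
\end{lem}

\begin{proof}
Take first $\tau_{n_0}=0$. By Theorem \ref{thm-crit}, no other node is clamped. By Lemmas \ref{lem-low} and \ref{lem-pos}, the numbers $p_n$, $n\ne n_0$, are positive and their product is $1$. Take next $\tau_{n_0}=1$. Lemma \ref{lem-low} gives
\[
1+\sum_{n\ne n_0}(p_n-1)=\prod_{n\ne n_0}p_n=1 .
\]
So the arithmetic and geometric means of these positive numbers both equal $1$. Hence they all equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rho}]
Let $m$ be the number of reflecting nodes. We show by induction on $N$ that $\Delta\equiv1$ implies $m\le2\rho+1$. This is obvious for $N=0$.

Let $N\geq1$, and let $R\subset\R^N$ be the space of dimension $\rho$ that appears in \eqref{Int2}. Its orthogonal complement $R^\perp$ contains the positive vector $(\ell_i)$. Among the nonzero vectors of $R^\perp$ with nonnegative entries, choose one, $\xi$, whose support $K$ is minimal, and let $s=|K|$. Removing the edges of $K$ leaves $s+1$ subtrees $\cT_0,\dots,\cT_s$. Denote by $\Delta_j$, $\rho_j$, $m_j$ the quantities attached to $\cT_j$.

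We first claim that
\begin{equation}\label{count}
\sum_{j=0}^s\rho_j\le\rho-s+1 .
\end{equation}
Any $\eta\in R^\perp$ supported in $K$ is a multiple of $\xi$. Otherwise some $\xi-t\eta$ would be nonzero and nonnegative with a smaller support. It follows that the coordinate projection $R\to\R^K$ has rank $s-1$. Its kernel has dimension $\rho-s+1$ and contains the spaces of relations of the $\cT_j$, which have disjoint supports. This proves \eqref{count}.

We next claim that $\Delta_j\equiv1$ for all $j$. If $\ell(F)=\ell(F')$, then ${\bf 1}_F-{\bf 1}_{F'}\in R$, and so $\sum_{i\in F}\xi_i=\sum_{i\in F'}\xi_i$. Hence, among the sets of a given length, either all avoid $K$ or none does. By Theorem \ref{thm-crit}(d),
\[
\prod_{j=0}^s\Delta_j=\sum_{F\cap K=\emptyset}C(F)z^F\equiv1 .
\]
Each $\Delta_j$ is $1$ plus a combination of exponentials $e^{-\lambda L}$ with $L>0$, and the largest exponents add up in a product. The claim follows.

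By the induction hypothesis and \eqref{count},
\[
m=\sum_{j=0}^sm_j\le2(\rho-s+1)+s+1=2\rho+3-s ,
\]
which is the desired bound if $s\ge2$.

It remains to treat the case $K=\{i\}$. Separating in \eqref{det} the sets that contain $i$, we get
\begin{equation}\label{cut}
\Delta=\Delta_0\Delta_1-z_i\Gamma_0\Gamma_1 ,
\end{equation}
where $\Gamma_j$ is the sum \eqref{det} for $\cT_j$ with $k_n(F)$ increased by one at the end of $i$ that lies in $\cT_j$. Thus the product of the entire functions $\Gamma_0$ and $\Gamma_1$ is zero; say $\Gamma_1\equiv0$. Form a tree from $\cT_1$, the edge $i$, and the other end $n_0$ of $i$. By \eqref{cut} applied to this tree, its characteristic function is $\Delta_1-z_i(1-\tau_{n_0})\Gamma_1\equiv1$, whatever the value of $\tau_{n_0}$. Lemma \ref{lem-inv} gives $m_1=0$. Therefore $m=m_0\le2\rho_0+1\le2\rho+1$.
\end{proof}

We shall use two simplifications of \eqref{det}. A non-reflecting node contributes the factor $1-k_n(F)$. First, it follows that $C(F)=0$ unless $F$ lies in the smallest subtree containing the reflecting nodes. So $\Delta$ may be computed on that subtree. Second, a non-reflecting node of degree two in that subtree may be erased, its two edges being merged. Indeed, if $C(F)\neq0$, then $F$ contains both edges or neither, and in the first case the factor $-1$ makes up for the change of $|F|$.

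\begin{prop}\label{prop-three}
A tree with two or three reflecting nodes is finite-time stable if and only if they form a balanced triple.
\end{prop}

\begin{proof}
We apply these simplifications. With two reflecting nodes we are left with one edge, and $\Delta=1-r_0r_1z_1\not\equiv1$. With three, there are two cases. In the first we are left with a star with three edges and a non-reflecting center. The coefficient of $z_1z_2z_3$ is then $-2r_1r_2r_3\ne0$, and no other term can cancel it. In the second we are left with a path with nodes $0,1,2$, and
\[
\Delta=1-r_0r_1z_1-r_1r_2z_2-r_0(1+2r_1)r_2z_1z_2 .
\]
This is identically $1$ if and only if $r_1=-\frac12$, $\ell_1=\ell_2$ and $r_0=-r_2$. Finally, $r_n=-\frac12$ means $\alpha_n=k_n-4$.
\end{proof}

Part (iii) of Theorem \ref{thm-intro} follows from Theorems \ref{thm-time} and \ref{thm-rho} and Proposition \ref{prop-three}. Part (iv) is contained in the next result.

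\begin{thm}\label{thm-finite}
Fix a tree, its lengths, and the conditions at the nodes outside a set $\cM$ of $\mu\ge1$ nodes that are not clamped. Let $X\subset\R^{\cM}$ be the set of families $(\alpha_n)_{n\in\cM}$ that yield finite-time stability. If some node is clamped, then $X$ has at most $\mu!$ elements. Otherwise, $X$ lies in an algebraic set of dimension at most one.
\end{thm}

\begin{proof}
By Theorem \ref{thm-crit} we may assume that $\kappa\le1$ nodes are clamped. For $2-\kappa\le j\le\mu$, let $\Phi_j$ be the Taylor coefficient of $\lambda^{j+\kappa-1}$ in $P(\lambda,p)$, viewed as a polynomial in $(p_n)_{n\in\cM}$. On $X$ the function $P(\cdot,p)$ is constant, so all the $\Phi_j$ vanish. By \eqref{low}, $\Phi_j$ has degree $j$, and its homogeneous part of degree $j$ is
\[
\Phi_j^\infty(p)=\sum_{S\subset\cM,\ |S|=j}\gamma_S\prod_{n\in S}p_n .
\]
If $p\in\C^{\cM}$ has exactly $j$ nonzero coordinates, this sum has exactly one nonzero term, so $\Phi_j^\infty(p)\neq0$.

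Consider the complex projective algebraic set defined by the homogenized $\Phi_j$. If $\kappa=1$, it does not meet the hyperplane at infinity. It is therefore finite, and by B\'ezout's theorem it has at most $1\cdot2\cdots\mu$ points. If $\kappa=0$, it meets that hyperplane in at most the $\mu$ coordinate points, so its dimension is at most one.
\end{proof}

\subsection{Resonant trees}

\begin{Exam}\label{ex-free}
Take a tree with transparent external nodes, equal lengths, and three consecutive internal nodes of degrees $3,4,3$. Give them the coefficients $\alpha=0,0,\frac32$. Then $r=-\frac13,-\frac12,\frac13$, and these nodes form a balanced triple. The tree is finite-time stable, although two adjacent branching nodes carry no control.
\end{Exam}

For a path with nodes $0,1,2,\dots$, in which the edge $j$ joins $j-1$ to $j$, formula \eqref{det} is conveniently computed by recursion. Let $\Delta_j$ be the characteristic function of the subpath from $0$ to $j$. Let $M_j$ be the sum of its terms with $j\in F$, the factor $-r_j$ of the node $j$ being omitted. Then $\Delta_{-1}=1$, $M_0=0$ and
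\begin{equation}\label{rec}
\Delta_j=\Delta_{j-1}-r_jM_j,\qquad M_{j+1}=z_{j+1}\big(r_j\Delta_{j-1}+(1+2r_j)M_j\big).
\end{equation}
Below we write $z=e^{-2\lambda}$.

\begin{prop}\label{prop-small}
Consider a tree with $\mu$ internal nodes, whose external nodes other than the root are transparent. Condition \eqref{cond} is necessary for finite-time stability, for every choice of the lengths, if and only if $\mu\le1$ for a Dirichlet root, and if and only if $\mu\le2$ for a Neumann or transparent root.
\end{prop}

\begin{proof}
Under these bounds on $\mu$ there are at most two reflecting nodes for a Dirichlet or transparent root, and at most three for a Neumann root. A balanced triple containing a Neumann root ($r=1$) would also contain a clamped node ($r=-1$), and there is none. So \eqref{cond} is necessary, by Proposition \ref{prop-three}.

For larger $\mu$ we construct counterexamples, using the fact that the internal nodes form a subtree. All nodes not mentioned are non-reflecting, and all lengths not mentioned are $1$. For a Dirichlet root and $\mu\ge2$, take $r=-1,-\frac12,1$ on a path formed by the root and two internal nodes. For a transparent root and $\mu\ge3$, place a balanced triple on three consecutive internal nodes.

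For a Neumann root and $\mu\ge3$, let $n_1$ be the neighbor of the root. There are two further internal nodes $n_2,n_3$ such that either $n_1,n_2,n_3$ is a path, or both are adjacent to $n_1$. In the first case, take $r_{n_1}=r_{n_3}=\beta:=1+\sqrt2$ and $r_{n_2}=-\frac12$. Then \eqref{rec} gives
\[
\Delta=1+\tfrac12(1+2\beta-\beta^2)z^2=1 .
\]
In the second case, give the root edge the length $2$, and take $r_{n_1}=-\frac23$ and $r_{n_2}=-r_{n_3}=\sqrt2$. Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of $z^2,\sqrt2z,-\sqrt2z$. Then \eqref{det} gives $\Delta=1+\frac23\sigma_1+\frac13\sigma_2=1+\frac23z^2-\frac23z^2=1$.
\end{proof}

\begin{Exam}\label{ex-CC}
All the nodes of a finite-time stable tree may be reflecting. Take a path with $N\ge2$ edges of length $1$, with $r_j=-1/(j+1)$ for $0\le j<N$ and $r_N=N-1$. By induction, \eqref{rec} gives
\[
\Delta_{j-1}=1-\frac{j-1}{j}z,\qquad M_j=-\frac zj,\qquad 1\le j\le N,
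\]
and so $\Delta_N=1$. There are $N+1=\rho+2$ reflecting nodes. The node $0$ is clamped and $\alpha_j=-2/j$ for $0<j<N$. This is a discrete analogue of the singular damping of Castro and Cox \cite{CC}.
\end{Exam}

\begin{Exam}\label{ex-rank}
The distances between the reflecting nodes need not be commensurable. Take a path with lengths $1,1,L,L,1,1,1$, where $L>0$ is arbitrary, and with
\[
(r_0,\dots,r_7)=\Big(s,-\frac12,-s,-\frac12,s,\frac1{t-2},-\frac12,t\Big),\qquad s=\frac{(t-1)^2}2 .
\]
Apply \eqref{rec} from each end up to the node $3$. The subpaths with nodes $0,1,2$ and $7,6,5,4$ both have characteristic function $1$, and the two values of $M$ at the node $3$ are
\[
M'=-e^{-2\lambda L}\Big(s+\frac{(1-s)^2}2z\Big),\qquad M''=e^{-2\lambda L}\Big(s+\frac{(1+s)^2}{t-2}z\Big).
\]
As $r_3=-\frac12$, the sets $F$ containing both edges at this node do not contribute, and $\Delta=1+\frac12(M'+M'')$. So the path is finite-time stable when $(t-2)(1-s)^2=2(1+s)^2$. By the intermediate value theorem, this quintic equation has a root $t\in(5,6)$.
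\end{Exam}

\begin{Rk}
Two questions remain open. The bound $2\rho+1$ is attained for $\rho=0$ and $\rho=1$; for $\rho\ge2$, Example \ref{ex-CC} shows that the best bound lies between $\rho+2$ and $2\rho+1$, and we do not know its value. Next, if some node is the midpoint of two others, a balanced triple gives a stabilizing choice that violates \eqref{cond}. Theorem \ref{thm-intro} shows that for $\rho\le1$ no such choice exists without a midpoint. We do not know whether this remains true for $\rho\ge2$.
\end{Rk}

\end{document}
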